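# How few vector fields can a fat point have?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christophersen conjectured that a local algebra of length $n$ has at least $n-1$ linearly independent derivations, and Lopatkin recently found counterexamples. We show that the inequality holds for every fat point up to a factor that depends only on the embedding dimension. We also show that the number of derivations tends to infinity with $n$, whatever the embedding dimension. Both results come from a comparison between a tensor product $N\otimes M$ and the reduction of $M$ modulo the Fitting ideal of $N$.

---

A *fat point* over a field $k$ is the spectrum of a finite-dimensional commutative local $k$-algebra $(A,\mathfrak m)$ with residue field $k$. We write

$$n=\dim_kA,\qquad e=\dim_k\mathfrak m/\mathfrak m^2,\qquad \delta(A)=\dim_k\operatorname{Der}_k(A,A),$$

and assume throughout that $A\neq k$. The number $\delta(A)$ counts the vector fields on the fat point. In characteristic $0$ it is the dimension of the automorphism group of $A$, so it determines the dimension of the orbit of $A$ in the variety of algebra structures.

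The algebra $\mathbb C[t]/(t^n)$ has $\delta=n-1$. In 2016 Christophersen conjectured, in connection with the rigidity of curve singularities, that $\delta(A)\ge n-1$ for every fat point in characteristic $0$; see Lopatkin [2026, §1.1] for the history. Lopatkin proved the inequality when $\mathfrak m^5=0$ and disproved it in general. One of his examples is a Gorenstein algebra with $e=127$, $n=31752$ and $\delta=31750$. He also showed that $\delta(A)-n$ takes every integer value.

This leaves the problem of finding a lower bound that is true. Perepechko [2014] observed that $\delta(A)\geq e\cdot\dim_k\operatorname{Soc}A$, but this does not grow with $n$: for a Gorenstein algebra it says only that $\delta(A)\ge e$. We know of no earlier bound that holds for all fat points and tends to infinity with their length, even in a fixed embedding dimension.

If $A$ is graded, the multiples of the Euler derivation supply many vector fields. One might try to reduce to this case by degenerating $A$ to its associated graded ring, but $\delta$ can increase under degeneration. Another approach is to count the differentials $da$ in the module of Kähler differentials $\Omega_A$. This works for Gorenstein algebras (Proposition 2.5). In general, however, the derivations are dual to $\Omega_A\otimes_A\omega_A$, where $\omega_A$ is the canonical module, and the differentials of functions do not live there.

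We use the Jacobian ideal instead. It is very small, and we show that this forces $\Omega_A\otimes_A\omega_A$ to be large.

**Theorem 0.1.** *Let $A$ be a fat point of length $n$ and embedding dimension $e$ over any field. Then*

$$\delta(A)\ \ge\ \frac{n-1}{(e+1)^{e^2}}.$$

A derivation is determined by its values on $e$ generators, so $\delta(A)\le en$. Thus in each embedding dimension $\delta(A)$ has exactly the order of magnitude that Christophersen predicted. We do not determine the best constant.

When $e$ is large compared with $n$, the following bound is more useful.

**Theorem 0.2.** *Let $A$ be a fat point over any field, and put $\delta=\delta(A)$. Then $\mathfrak m^{e\delta+1}=0$ and*

$$n\ \le\ (3\delta+3)^e\ \le\ (3\delta+3)^{\delta}.$$

*In particular, $\delta(A)\ge(1-o(1))\log n/\log\log n$ as $n\to\infty$, uniformly over all fat points.*

In Section 1 we prove the comparison between tensor products and Fitting ideals. The difficulty is that an ideal of minors may need arbitrarily many generators. We replace it by a reduction and control the loss by means of the Frobenius map; this step uses reduction to positive characteristic even when $k=\mathbb C$. In Section 2 we deduce the two theorems and give applications to derivations with values in a module and to deformations.

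## 1. Fitting Ideals and Lengths

Throughout this section $P=k[x_1,\dots,x_d]$ with $d\geq1$. We set $\mathfrak n=(x_1,\dots,x_d)$, $R=P_{\mathfrak n}$, and

$$\gamma=(d+1)^d.$$

A *finite module* is a $P$-module of finite dimension over $k$ that is killed by a power of $\mathfrak n$. Its dimension is its length over $R$, and we denote it by $\ell$.

Our aim is to bound $\ell(M/\operatorname{Fitt}_0(N)M)$ by a multiple of $\ell(N\otimes_PM)$. We begin with an example showing what the multiple must depend on.

**Example 1.1.** Let $N=k^g$ and let $M=P/\mathfrak n^s$ with $s\geq g$. Then $\operatorname{Fitt}_0(N)=\mathfrak n^g$, so

$$\ell(M/\operatorname{Fitt}_0(N)M)=\binom{d+g-1}{d},\qquad \ell(N\otimes_PM)=g.$$

For fixed $g\ge2$ the ratio is unbounded in $d$, and for fixed $d\geq2$ it is unbounded in $g$.

We shall see that it is enough to bound $d$ and the number of generators of $N$. The first step compares an ideal with a reduction.

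Inequalities of this kind go back to Lech [1960]. Klein, Ma, Quy, Smirnov and Yao [2019] study them for a fixed module; here we need a constant that works for all finite modules at once. The passage between ordinary powers and Frobenius powers in the proof is the one that Hochster and Huneke [1990] use for the Briançon–Skoda theorem.

**Proposition 1.2.** *Let $\mathfrak b$ and $\mathfrak q=(b_1,\dots,b_d)$ be ideals of $P$ such that $\mathfrak b^{r+1}R\subset\mathfrak q\mathfrak b^rR$ for some $r\ge0$. For every finite module $M$,*

$$\ell(M/\mathfrak qM)\le\gamma\,\ell(M/\mathfrak bM).$$

*Proof.* Suppose first that $k$ has characteristic $p>0$. We regard all ideals as ideals of $R$. Choose a power $q$ of $p$ with $q\ge(d+1)r$, and put $a=\lceil q/(d+1)\rceil$. Then

$$q-r\ \ge\ \frac{dq}{d+1}\ >\ d(a-1),$$

so every product of $q-r$ of the elements $b_i$ contains one of them at least $a$ times. Write $\mathfrak c^{[q]}$ for the ideal generated by the $q$th powers of the elements of $\mathfrak c$. We obtain

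$$\mathfrak b^{[q]}\subset\mathfrak b^q\subset\mathfrak q^{q-r}\subset(b_1^a,\dots,b_d^a),\qquad (b_1^{(d+1)a},\dots,b_d^{(d+1)a})\subset\mathfrak q^{[q]}. \tag{1}$$

Let $L$ be the base change of $M$ along the $q$th power map $R\to R$. This map is flat because $R$ is regular (Kunz [1969]), and the base change of $k$ is $R/\mathfrak n^{[q]}$, which has length $q^d$. Base change therefore multiplies lengths by $q^d$. In particular, for every ideal $\mathfrak c$,

$$\ell(L/\mathfrak c^{[q]}L)=q^d\,\ell(M/\mathfrak cM). \tag{2}$$

For any finite module $H$ and any element $c$, each $c^iH/c^{i+1}H$ is a quotient of $H/cH$. Hence $\ell(H/c^{d+1}H)\le(d+1)\,\ell(H/cH)$. We apply this with $c=b_1^a,\dots,b_d^a$ in turn, each time taking for $H$ the quotient of $L$ by the other $d-1$ generators. Together with (1), this gives

$$
\begin{aligned}
\ell(L/\mathfrak q^{[q]}L)&\le \ell\big(L/(b_1^{(d+1)a},\dots,b_d^{(d+1)a})L\big)\\
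&\le\gamma\,\ell\big(L/(b_1^a,\dots,b_d^a)L\big)\\
&\le\gamma\,\ell(L/\mathfrak b^{[q]}L).
\end{aligned}
$$

The assertion now follows from (2).

Next suppose that $k$ has characteristic $0$. Choose a basis of $M$, so that the variables act by commuting nilpotent matrices $X_1,\dots,X_d$. Let $c_1,\dots,c_s$ generate $\mathfrak b$. The numbers $\ell(M/\mathfrak qM)$ and $\ell(M/\mathfrak bM)$ are the dimensions of the cokernels of the block matrices

$$\big(b_1(X)\ \cdots\ b_d(X)\big)\qquad\text{and}\qquad\big(c_1(X)\ \cdots\ c_s(X)\big). \tag{3}$$

By hypothesis there is a polynomial $u$ with $u(0)=1$ and $u\mathfrak b^{r+1}\subset\mathfrak q\mathfrak b^r$. This inclusion is expressed by finitely many polynomial identities.

Choose a finitely generated $\mathbb Z$-subalgebra $B\subset k$ containing:

- the entries of the $X_i$;
- the coefficients of the $b_i$, of the $c_j$, of $u$, and of the polynomials occurring in those identities;
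- the inverses of all nonzero minors of the two matrices (3).

Reduce modulo a maximal ideal of $B$. The residue field is finite. The matrices $X_i$ remain commuting and nilpotent, the hypothesis on the ideals still holds, and the ranks of the matrices (3) are unchanged. The first part of the proof therefore gives the required inequality. ∎

**Corollary 1.3.** *Suppose that $k$ is infinite. Every ideal $\mathfrak b\subset P$ contains elements $b_1,\dots,b_d$ such that, for every finite module $M$,*

$$\ell(M/(b_1,\dots,b_d)M)\le\gamma\,\ell(M/\mathfrak bM).$$

*Proof.* If $\mathfrak b\not\subset\mathfrak n$, take $b_1\in\mathfrak b\setminus\mathfrak n$, and both sides vanish.

Otherwise we use the theorem of Northcott and Rees [1954]: in a $d$-dimensional Noetherian local ring with infinite residue field, every proper ideal has a reduction generated by $d$ elements. Thus there are $b_1,\dots,b_d\in\mathfrak bR$ and $r\ge0$ with $\mathfrak b^{r+1}R=(b_1,\dots,b_d)\mathfrak b^rR$. After clearing denominators we may take the $b_i$ in $\mathfrak b$, and Proposition 1.2 applies. ∎

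**Example 1.1 continued.** Take $\mathfrak b=\mathfrak n^g$ and $M=P/\mathfrak n^{dg}$. General elements $b_1,\dots,b_d$ of $\mathfrak b$ have initial forms that are a regular sequence of degree $g$. For these, $\ell(M/(b_1,\dots,b_d)M)=g^d$, and by semicontinuity no other choice gives a smaller value. Since $\ell(M/\mathfrak bM)$ is asymptotic to $g^d/d!$ as $g\to\infty$, the constant in Corollary 1.3 cannot be replaced by one smaller than $d!$.

Now let $N$ be the cokernel of a map $\varphi:G\to F$ of finitely generated free $P$-modules, where $F$ has basis $\epsilon_1,\dots,\epsilon_g$. Write $I_j$ for the ideal of $j\times j$ minors of $\varphi$. Thus

$$P=I_0\supset I_1\supset\cdots\supset I_g=\operatorname{Fitt}_0(N).$$

The next lemma says that each single element of $I_j$ has small image on $M/I_{j+1}M$. It is a version with coefficients of the classical inclusion $\operatorname{ann}(N)\,I_j\subset I_{j+1}$; compare Buchsbaum and Eisenbud [1977].

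**Lemma 1.4.** *Let $M$ be a finite module, let $0\le j<g$, and set $L=M/I_{j+1}M$.*

1. *For every $b\in I_j$ one has $\ell(bL)\le\binom gj\,\ell(N\otimes_PM)$.*
2. *One has $\operatorname{ann}(N\otimes_PM)\cdot I_jM\subset I_{j+1}M$.*

*Proof.* For $w\in\bigwedge^jG$, write

$$\big(\textstyle\bigwedge^j\varphi\big)(w)=\sum_Jw_J\,\epsilon_J,$$

where $J$ runs over the subsets of $\{1,\dots,g\}$ with $j$ elements. For fixed $J$, the elements $w_J$ form the ideal generated by the $j\times j$ minors on the rows $J$. Every element of $I_j$ is therefore a sum of $\binom gj$ elements of the form $w_J$, one for each $J$, where $w$ may depend on $J$. So both assertions follow once we show that each $w_JL$ is a subquotient of $N\otimes_PM$.

Fix $w$ and $J$, and choose $i\notin J$. Define a linear map $\pi:F\to P$ by letting $\pi(v)$ be the coefficient of $\epsilon_i\wedge\epsilon_J$ in

$$v\wedge\big(\textstyle\bigwedge^j\varphi\big)(w).$$

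Then $\pi(\epsilon_i)=w_J$. If $v\in\varphi(G)$, the displayed product lies in the image of $\bigwedge^{j+1}\varphi$, so $\pi(v)\in I_{j+1}$. Thus $\pi$ induces a map $N\to P/I_{j+1}$. Tensoring with $M$ gives a map $N\otimes_PM\to L$ whose image contains $w_JL$. ∎

**Theorem 1.5.** *Let $N$ be a $P$-module generated by $g\geq1$ elements. For every finite module $M$,*

$$\ell(M/\operatorname{Fitt}_0(N)M)\ \le\ \frac{d}{\gamma}\,(\gamma+1)^g\,\ell(N\otimes_PM).$$

*If $g=d$, then*

$$\ell(M/\operatorname{Fitt}_0(N)M)\ \le\ \gamma^d\,\ell(N\otimes_PM).$$

*Proof.* Extending $k$ changes none of the dimensions, so we may assume that $k$ is infinite. Choose a presentation as above, and put

$$\lambda=\ell(N\otimes_PM),\qquad u_j=\ell(M/I_jM).$$

In particular $u_0=0$.

Fix $j$ with $0\le j<g$ and let $L=M/I_{j+1}M$. Choose $b_1,\dots,b_d\in I_j$ as in Corollary 1.3. Since $L/I_jL=M/I_jM$, that corollary and Lemma 1.4(1) give

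$$u_{j+1}=\ell(L)\ \le\ \ell(L/(b_1,\dots,b_d)L)+\sum_{i=1}^d\ell(b_iL)\ \le\ \gamma u_j+d\binom gj\lambda.$$

By induction,

$$u_g\ \le\ d\lambda\sum_{j=0}^{g-1}\binom gj\gamma^{g-1-j}\ \le\ \frac d\gamma\,(\gamma+1)^g\lambda.$$

For the last assertion, note that $\gamma\ge1+d^2\ge2d$. Hence $(1+1/\gamma)^d\le\exp(1/2)<2$, and

$$\frac d\gamma\,(\gamma+1)^d\le 2d\,\gamma^{d-1}\le\gamma^d.\qquad∎$$

## 2. Vector Fields

In this section $A=P/I$ is a fat point, presented with $d=e$ variables, so that $I\subset\mathfrak n^2$ and $\gamma=(e+1)^e$. Let $N$ be the cokernel of the Jacobian matrix of a set of generators of $I$, viewed as a map of free $P$-modules with target $P^e$. Then $N\otimes_PA=\Omega_A$. The image of $\operatorname{Fitt}_0(N)$ in $A$ is the *Jacobian ideal* $\mathfrak j$, generated by the determinants

$$\det\big(\partial f_j/\partial x_i\big),\qquad f_1,\dots,f_e\in I.$$

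We write $(-)^*$ for the $k$-dual and put $\omega=A^*$. This is a faithful $A$-module of length $n$ whose socle has length one.

The first two lemmas are standard.

**Lemma 2.1.** *If $L$ is a finitely generated $A$-module and $M=L^*$, then*

$$\dim_k\operatorname{Der}_k(A,L)=\ell(N\otimes_PM)\ \ge\ e\cdot\ell(M/\mathfrak mM).$$

*In particular, $\delta(A)=\ell(N\otimes_P\omega)\ge e$.*

*Proof.* We have

$$\operatorname{Der}_k(A,L)=\operatorname{Hom}_A(\Omega_A,M^*)=(\Omega_A\otimes_AM)^*,$$

and $\Omega_A\otimes_AM=N\otimes_PM$. This module surjects onto $(\Omega_A\otimes_Ak)\otimes_kM/\mathfrak mM$, and $\Omega_A\otimes_Ak=\mathfrak m/\mathfrak m^2$. ∎

The next lemma belongs to the theory of the Kähler and Noether differents; see Scheja and Storch [1975] and Kunz [1986, §10]. We include a proof valid in every characteristic.

**Lemma 2.2.** *One has $\mathfrak m\mathfrak j=0$.*

*Proof.* Let $\mu:A\otimes_kA\to A$ be the multiplication map. Its kernel is generated by the elements $\xi_i=x_i\otimes1-1\otimes x_i$.

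Given $f_1,\dots,f_e\in I$, choose polynomials $h_{ij}$ with

$$f_j(x)-f_j(x')=\sum_ih_{ij}(x,x')(x_i-x_i').$$

Then $h_{ij}(x,x)=\partial f_j/\partial x_i$. In $A\otimes_kA$ we have $\sum_ih_{ij}\xi_i=0$ for every $j$. By Cramer's rule $\theta=\det(h_{ij})$ annihilates $\ker\mu$, and $\mu(\theta)$ is the Jacobian determinant of $f_1,\dots,f_e$.

Let $c\in\mathfrak m$ and put $\eta=(c\otimes1)\theta$. Regard $A\otimes_kA$ as a free $A$-module through the second factor. Since $\eta$ annihilates $\ker\mu$, multiplication by $\eta$ is the $A$-linear map $z\mapsto\mu(z)\eta$. Its trace is therefore $\mu(\eta)=c\,\mu(\theta)$.

On the other hand, write $\theta=\sum_sa_s\otimes a_s'$. The same trace equals

$$\sum_s\operatorname{Tr}_{A/k}(ca_s)\,a_s',$$

and this is zero because each $ca_s$ is nilpotent. Hence $c\,\mu(\theta)=0$. ∎

*Proof of Theorem 0.1.* By Lemma 2.2 the submodule $\mathfrak j\omega$ lies in the socle of $\omega$, so it has length at most one. Theorem 1.5, applied with $g=d=e$ and $M=\omega$, and Lemma 2.1 now give

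$$n-1\ \le\ \ell(\omega/\mathfrak j\omega)\ \le\ \gamma^e\,\ell(N\otimes_P\omega)\ =\ (e+1)^{e^2}\,\delta(A).\qquad∎$$

*Proof of Theorem 0.2.* The module $N\otimes_P\omega$ has length $\delta$, so it is killed by $\mathfrak m^\delta$. By Lemma 1.4(2),

$$\mathfrak m^\delta I_j\,\omega\subset I_{j+1}\,\omega\qquad\text{for }0\le j<e.$$

Hence $\mathfrak m^{e\delta}\omega\subset\mathfrak j\omega$, and Lemma 2.2 shows that $\mathfrak m^{e\delta+1}\omega=0$. As $\omega$ is faithful, $\mathfrak m^{e\delta+1}=0$.

Thus $A$ is a quotient of $P/\mathfrak n^{e\delta+1}$. The estimate $\binom se\le(3s/e)^e$ gives

$$n\le\binom{e\delta+e}{e}\le(3\delta+3)^e.$$

Finally, $e\le\delta$ by Lemma 2.1. So $\delta\log(3\delta+3)\ge\log n$, which gives the asymptotic statement. ∎

The linear bound is not special to derivations with values in $A$.

**Corollary 2.3.** *For every finitely generated $A$-module $L$,*

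$$\dim_k\operatorname{Der}_k(A,L)\ \ge\ \frac{\dim_kL}{\gamma^{e+1}+1}.$$

*In particular, $\dim_k\Omega_A\ge n/(\gamma^{e+1}+1)$.*

*Proof.* We may assume that $k$ is infinite. Put $M=L^*$ and $\lambda=\ell(N\otimes_PM)$. Choose $b_1,\dots,b_e\in\operatorname{Fitt}_0(N)$ as in Corollary 1.3. By Theorem 1.5,

$$\ell(M/(b_1,\dots,b_e)M)\le\gamma\,\ell(M/\mathfrak jM)\le\gamma^{e+1}\lambda.$$

By Lemma 2.2 each $b_iM$ is a quotient of $M/\mathfrak mM$. Lemma 2.1 therefore gives $\sum_i\ell(b_iM)\le\lambda$, so that $\ell(M)\le(\gamma^{e+1}+1)\lambda$. For the last assertion take $L=\omega$. ∎

Let $T^1_A$ be the space of first-order deformations of $A$. Over an algebraically closed field, we call $A$ *smoothable* if its point in $\operatorname{Hilb}^n(\mathbb A^e)$ lies in the closure of the locus of reduced subschemes. In characteristic $0$ the Milnor number of a smoothing is $n-1$, so the next result bounds the Milnor number linearly in terms of the Tjurina number $\dim_kT^1_A$.

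**Corollary 2.4.** *If $k$ is algebraically closed and $A$ is smoothable, then*

$$n-1\ \le\ (e+1)^{e^2}\dim_kT^1_A.$$

*Proof.* There is an exact sequence

$$0\to\operatorname{Der}_k(A,A)\to A^e\to\operatorname{Hom}_A(I/I^2,A)\to T^1_A\to0.$$

The third term is the tangent space to the Hilbert scheme at a point of a subvariety of dimension $en$, so it has dimension at least $en$. Thus $\dim_kT^1_A\ge\delta(A)$, and Theorem 0.1 applies. ∎

We end with the Gorenstein case in characteristic $0$, where a direct count of differentials gives a better constant. It uses two facts about the power series ring $\widehat R$.

- A nonunit is integral over the ideal generated by its partial derivatives (Huneke and Swanson [2006, §7.1]).
- The multiplicity of an $\mathfrak n$-primary ideal $\mathfrak c$ satisfies $\operatorname{mult}(\mathfrak c)\le e!\,\ell(\widehat R/\mathfrak c)$ (Lech [1960]).

**Proposition 2.5.** *If $A$ is Gorenstein and $k$ has characteristic $0$, then $\delta(A)\ge n/e!-1$.*

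*Proof.* Since $\omega\cong A$, Lemma 2.1 gives $\delta(A)=\dim_k\Omega_A$. Write $A=\widehat R/I$, let $f_1,\dots,f_s$ generate $I$, and let $\overline I$ be the integral closure of $I$.

Suppose that $f\in\mathfrak n\widehat R$ has differential zero in $\Omega_A$. Then $df\equiv\sum_jh_j\,df_j$ modulo $I$ for suitable $h_j$. All the partial derivatives of $f-\sum_jh_jf_j$ lie in $I$, so this element is in $\overline I$, and hence so is $f$. The kernel of $d:\mathfrak m\to\Omega_A$ is therefore contained in $\overline I/I$, and

$$\dim_k\Omega_A\ \ge\ \ell(\widehat R/\overline I)-1\ \ge\ \frac{\operatorname{mult}(\overline I)}{e!}-1.$$

Finally, let $\mathfrak q\subset I$ be a reduction generated by a system of parameters. Then $\operatorname{mult}(\overline I)=\ell(\widehat R/\mathfrak q)\ge n$. ∎
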